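# A short construction of the strong weight complex functor, without the extra axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnürer proved that a bounded weight structure admits a strong weight complex functor if the triangulated category has a filtered enhancement satisfying an additional axiom, (fcat7). We give a short proof from Beilinson's original axioms, which shows that (fcat7) is not needed. We also give a one-paragraph proof of Schnürer's theorem on idempotents in homotopy categories.

## 1. Introduction

Let $\mathcal T$ be a triangulated category with a weight structure with heart $\mathcal H$. Let $K_{\rm weak}(\mathcal H)$ be the category of complexes over $\mathcal H$ modulo chain maps of the form $dx+yd$. Bondarko [B1, §3] constructed the *weak weight complex functor* $WC:\mathcal T\to K_{\rm weak}(\mathcal H)$. We recall it, with its sign conventions, in §5.

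Write $K^b(\mathcal H)^{\rm anti}$ for $K^b(\mathcal H)$ with the third arrow of every triangle negated. A *strong weight complex functor* is an exact functor $\mathcal T\to K^b(\mathcal H)^{\rm anti}$ whose composite with the projection to $K_{\rm weak}(\mathcal H)$ is isomorphic to $WC$ as a functor of additive categories with translation.

**Theorem A.** *If the weight structure is bounded and there is a filtered triangulated category over $\mathcal T$, then there is a strong weight complex functor $\mathcal T\to K^b(\mathcal H)^{\rm anti}$.*

### Previous results

Bondarko sketched a construction in [B1, §8.4], attributing the argument to Beilinson. Schnürer [S, Theorems 1.3 and 7.1] gave a complete proof under a new axiom, (fcat7), which requires certain morphisms of triangles to extend to $3\times3$ diagrams. He left open whether it can be removed. Cabezuelo Fernández and Schnürer [CS] later proposed adding it to the definition of a filtered triangulated category.

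Sosnilo [So, Corollary 3.5] constructed the functor when $\mathcal T$ comes from a stable $\infty$-category. His argument uses $\infty$-categorical universal properties, which are not available under the hypothesis of Theorem A. I know of no complete proof for filtered triangulated categories other than [S], and none without (fcat7).

### What is new

Theorem A is Schnürer's theorem with (fcat7) removed. We keep the Beilinson–Bondarko plan of presenting $\mathcal T$ as a quotient of a category of filtered objects with pure graded pieces. The simplifications are the following.

1. The functor forgetting the filtration comes from a single right adjoint. This replaces the inductive construction in [S, Proposition 6.6].
2. One Hom computation lifts objects, morphisms and triangles, and supplies the null-homotopies. This removes the first use of (fcat7), in [S, Lemma 7.8].
3. The weight complex of a cone is never computed. We define the translation isomorphism as a connecting morphism, which makes exactness formal. This removes the long calculation in [S, Proposition 7.13], which contains the second use of (fcat7).

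The comparison with $WC$ then applies to *any* exact functor that is the identity on the heart. No result of [S] is used.

For completeness, §6 gives a shorter proof of the other theorem in the introduction of [S], its Theorem 1.2.

**Theorem B.** *Let $\mathcal A$ be an additive category. The full subcategories $K(\mathcal A)^{\le n}$ and $K(\mathcal A)^{\ge n}$ of objects isomorphic to complexes concentrated in degrees $\le n$, respectively $\ge n$, are idempotent complete. So are $K(\mathcal A)^-=\bigcup_nK(\mathcal A)^{\le n}$, $K(\mathcal A)^+=\bigcup_nK(\mathcal A)^{\ge n}$ and $K(\mathcal A)^-\cap K(\mathcal A)^+$.*

## 2. Definitions and standard facts

"Triangle" means distinguished triangle, and "exact" means triangulated. We treat $[1]$ as an automorphism. The class $\mathcal U*\mathcal V$ consists of the objects $X$ in triangles $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. The operation $*$ is associative [BBD, 1.3.10]. We use two textbook facts.

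**(S1)** Let $\mathcal U,\mathcal V$ be strictly full triangulated subcategories such that $\operatorname{Hom}(\mathcal U,\mathcal V)=0$ and $\mathcal U*\mathcal V$ is the whole category. Then the triangle $U\to X\to V\to U[1]$ is functorial in $X$. The functors $X\mapsto U$ and $X\mapsto V$ are exact, and are respectively right and left adjoint to the inclusions ([BBD, 1.3.3] and [N, Lemma 5.3.6]).

**(S2)** A degreewise split short exact sequence of complexes $M'\to M\to M''$ is completed to a triangle in the homotopy category by its connecting morphism $\partial=-r\,d\,i:M''\to M'[1]$. Here $r,i$ are the retraction and section of a degreewise splitting. Up to homotopy, $\partial$ is independent of the splitting and natural in the sequence. Every triangle is isomorphic to one of this form.

### Weight structures

A weight structure is a pair of full additive subcategories $\mathcal T^{\le0},\mathcal T^{\ge0}$, closed under retracts, such that
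$$\mathcal T^{\le0}\subset\mathcal T^{\le1},\qquad \mathcal T^{\ge1}\subset\mathcal T^{\ge0},\qquad \operatorname{Hom}(\mathcal T^{\ge1},\mathcal T^{\le0})=0,\qquad \mathcal T=\mathcal T^{\ge1}*\mathcal T^{\le0}.$$
Here $\mathcal T^{\le n}=\mathcal T^{\le0}[-n]$ and $\mathcal T^{\ge n}=\mathcal T^{\ge0}[-n]$. Put $\mathcal T^{=n}=\mathcal T^{\le n}\cap\mathcal T^{\ge n}$ and $\mathcal H=\mathcal T^{=0}$. The structure is *bounded* if every object lies in some $\mathcal T^{\ge a}\cap\mathcal T^{\le b}$. We need one basic fact [B2, Proposition 1.2.4].

**(W)** $\mathcal T^{\le n}$ and $\mathcal T^{\ge n}$ are closed under extensions. Every object of $\mathcal T^{\ge a}\cap\mathcal T^{\le b}$ is an iterated extension of objects of the $\mathcal T^{=n}$ with $a\le n\le b$.

Indeed, the last two axioms and closure under retracts give $\mathcal T^{\le n}=(\mathcal T^{\ge n+1})^\perp$ and its dual, which proves the first claim. For the second, let $a<b$ and take a triangle $A'\to A\to A''\to A'[1]$ with $A'\in\mathcal T^{\ge b}$ and $A''\in\mathcal T^{\le b-1}$. Its rotations show that $A'\in\mathcal T^{=b}$ and $A''\in\mathcal T^{\ge a}$. Now induct.

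### Filtered triangulated categories

Following [Be, Appendix], a filtered triangulated category is a triangulated category $\mathcal F$ with strictly full triangulated subcategories $\mathcal F(\le0)$ and $\mathcal F(\ge0)$, an exact automorphism $s$, and a morphism of exact functors $\alpha:\mathrm{id}\to s$. Put $\mathcal F(\le n)=s^n\mathcal F(\le0)$ and $\mathcal F(\ge n)=s^n\mathcal F(\ge0)$. The axioms are:

- **(F1)** $\mathcal F(\ge1)\subset\mathcal F(\ge0)$ and $\mathcal F(\le0)\subset\mathcal F(\le1)$.
- **(F2)** $\mathcal F=\bigcup_n\mathcal F(\le n)=\bigcup_n\mathcal F(\ge n)$.
- **(F3)** $\operatorname{Hom}(\mathcal F(\ge1),\mathcal F(\le0))=0$.
- **(F4)** $\mathcal F=\mathcal F(\ge1)*\mathcal F(\le0)$.
- **(F5)** $\alpha_{sX}=s(\alpha_X)$.
- **(F6)** For $X\in\mathcal F(\le0)$ and $Y\in\mathcal F(\ge0)$, composition with $\alpha_Y$ is a bijection $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(X,sY)$.

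It is *over* $\mathcal T$ if an exact equivalence $\mathcal T\simeq\mathcal F(\le0)\cap\mathcal F(\ge0)$ is given. We identify these two categories. In §§3–5 we assume the hypotheses of Theorem A.

## 3. The filtration of an object

**Lemma 1.** *There are exact functors $F^n,G^n,\omega:\mathcal F\to\mathcal T$, for $n\in\mathbb Z$, and natural triangles*
$$F^{n+1}X\xrightarrow{\ \iota\ }F^nX\xrightarrow{\ p\ }G^nX\xrightarrow{\ q\ }F^{n+1}X[1]\tag{1}$$
*with the following properties.*

*(a) $F^n$ is right adjoint to the fully faithful functor $s^n:\mathcal T\to\mathcal F$.*

*(b) For each $X$, we have $F^nX=0$ for $n\gg0$, the map $\iota$ is invertible for $n\ll0$, and $\omega X=\operatorname{colim}_{n\to-\infty}F^nX$.*

*(c) For $A\in\mathcal T$, we have $F^ms^nA=0$ if $m>n$, and the maps $A=F^ns^nA\to F^{n-1}s^nA\to\dots\to\omega s^nA$ are invertible. Hence $G^ns^nA=A$, and $G^ms^nA=0$ for $m\ne n$.*

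*Proof.* First, every object of $\mathcal F$ is an iterated extension of objects $s^nA$ with $A\in\mathcal T$. Indeed, let $X\in\mathcal F(\ge a)\cap\mathcal F(\le b)$ with $a<b$. Take a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\mathcal F(\ge b)$ and $X''\in\mathcal F(\le b-1)$. The subcategories are triangulated, so $X'\in s^b\mathcal T$ and $X''\in\mathcal F(\ge a)$. Now induct on $b-a$.

Let $\mathcal N=\{X\in\mathcal F:\operatorname{Hom}(\mathcal T,X)=0\}$. The triangles defining $\mathcal N*\mathcal T$ split, so $\mathcal N*\mathcal T\subset\mathcal T*\mathcal N$. By associativity, $\mathcal T*\mathcal N$ is closed under extensions. It contains every $s^nA$: for $n<0$ we have $s^nA\in\mathcal N$ by (F3), and for $n\ge0$ the cone of $\alpha^n:A\to s^nA$ lies in $\mathcal N$ by (F6). Thus $\mathcal F=\mathcal T*\mathcal N$. By (S1), the inclusion of $\mathcal T$ has an exact right adjoint $F^0$.

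Put $F^n=F^0s^{-n}$, which gives (a). Let $\iota=F^{n+1}\alpha:F^{n+1}\to F^{n+1}s=F^n$, a morphism of exact functors. By adjunction, (F3), (F5) and (F6),
$$F^{n+1}X=0\ \text{ if }X\in\mathcal F(\le n),\qquad \iota:F^{n+1}X\xrightarrow{\sim}F^nX\ \text{ if }X\in\mathcal F(\ge n+1).\tag{2}$$
So the colimit in (b) stabilizes on each object and defines an exact functor $\omega$.

By (S1) there is a functorial triangle $\sigma_{>n}X\to X\to\sigma_{\le n}X\to\sigma_{>n}X[1]$ with $\sigma_{>n}X\in\mathcal F(\ge n+1)$ and $\sigma_{\le n}X\in\mathcal F(\le n)$. Apply $F^n$ to it and put $G^n=F^n\sigma_{\le n}$. By (2) we have natural isomorphisms
$$F^{n+1}X\xleftarrow{\ \sim\ }F^{n+1}\sigma_{>n}X\xrightarrow{\ \sim\ }F^n\sigma_{>n}X.$$
By naturality of $\iota$, they turn the resulting triangle into (1). Statements (b) and (c) follow from (2). ∎

## 4. An exact functor that is the identity on the heart

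Let $\mathcal E\subset\mathcal F$ be the smallest strictly full subcategory that is closed under extensions and contains $s^nP$ for all $n$ and all $P\in\mathcal T^{=n}$. For $X\in\mathcal E$ we have
$$G^nX\in\mathcal T^{=n},\qquad F^nX\in\mathcal T^{\ge n}.\tag{3}$$
These hold for the generators by Lemma 1(c), and pass to extensions by exactness and (W). Define an additive functor $c$ from $\mathcal E$ to bounded complexes over $\mathcal H$ by
$$(cX)^n=G^nX[n],\qquad d^n=(p[1]\circ q)[n].$$
We have $d^2=0$ because $qp=0$. For $P\in\mathcal H\subset\mathcal E$, Lemma 1(c) identifies $\omega P$ with $P$, and $cP$ with $P$ placed in degree $0$.

The next lemma is a form of [B1, Lemma 8.4.2].

**Lemma 2.** *For $X,Y\in\mathcal E$, the map*
$$\omega:\operatorname{Hom}(X,Y[j])\to\operatorname{Hom}(\omega X,\omega Y[j])$$
*is surjective for $j=0$ and bijective for $j\ge1$.*

*Proof.* Let $P\in\mathcal T^{\ge n}$. By (3), $\operatorname{Hom}(P,G^mY[j])=0$ for $m<n$ and $j\ge0$. The long exact sequences of the triangles (1) therefore show that
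$$\operatorname{Hom}(P,F^nY[j])\to\operatorname{Hom}(P,\omega Y[j])\quad\text{is surjective for }j=0\text{ and bijective for }j\ge1.\tag{4}$$
By Lemma 1(a) and (c), this is the assertion for the generators $X=s^nP$. The assertion, for all $j\ge0$ together, passes to extensions in $X$ by the two halves of the five lemma. ∎

**Lifting triangles.** Let $\omega X\to B\to\omega Z\xrightarrow{h}\omega X[1]$ be a triangle with $X,Z\in\mathcal E$. By Lemma 2, $h$ has a unique lift $\delta:Z\to X[1]$. Complete it to a triangle
$$X\to Y\to Z\xrightarrow{\ \delta\ }X[1].\tag{5}$$
Then $Y\in\mathcal E$. The image of (5) under $\omega$ is isomorphic to the given triangle, by an isomorphism that is the identity on $\omega X$ and $\omega Z$.

In particular, the essential image of $\omega|_{\mathcal E}$ is closed under extensions. It contains every $\mathcal T^{=n}$. By boundedness and (W), *the functor $\omega:\mathcal E\to\mathcal T$ is essentially surjective.*

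**Lemma 3.** *If $f:Z'\to Z$ is a morphism in $\mathcal E$ with $\omega f=0$, then $cf$ is null-homotopic.*

*Proof.* Choose $X\in\mathcal E$ with $\omega X[1]\cong\omega Z$. Lift the triangle $\omega X\to0\to\omega Z\xrightarrow{\sim}\omega X[1]$ to
$$X\to I\to Z\xrightarrow{\ \delta\ }X[1].$$
Since $\omega(\delta f)=0$, Lemma 2 gives $\delta f=0$. So $f$ factors through $I$, and it suffices to show that $cI$ is contractible.

Apply (4) with $Y=I$, $j=1$ and $P=F^{n+1}I[1]$, which lies in $\mathcal T^{\ge n}$ by (3). As $\omega I=0$, we get $\operatorname{Hom}(F^{n+1}I,F^nI)=0$. Thus $\iota=0$ in every triangle (1) for $I$. Hence $G^nI\cong F^nI\oplus F^{n+1}I[1]$, with $p$ the inclusion and $q$ the projection.

With $N^n=F^nI[n]$, the complex $cI$ therefore has terms $N^n\oplus N^{n+1}$ and differential $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. It is contracted by $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. ∎

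**Proposition 4.** *There is an exact functor $(W,\theta):\mathcal T\to K^b(\mathcal H)$ whose restriction to $\mathcal H$ is the inclusion in degree $0$.*

*Proof.* For each $A\in\mathcal T$ choose $\tilde A\in\mathcal E$ and an isomorphism $\omega\tilde A\cong A$, making the obvious choice $\tilde A=A$ if $A\in\mathcal H$. Put $WA=c\tilde A$ and $Wf=c\tilde f$, where $\tilde f$ is any lift of $f$. By Lemmas 2 and 3, this is a well-defined additive functor with the required restriction.

For exactness we adapt the familiar argument for stable categories of Frobenius categories [H, Chapter I]. Consider a triangle (5) with $X,Y,Z\in\mathcal E$. By (3), the map $G^nZ\to G^nX[1]$ is zero. So $cX\to cY\to cZ$ is a degreewise split short exact sequence. By (S2), it has a connecting morphism
$$\partial(\delta):cZ\to cX[1]\quad\text{in }K^b(\mathcal H).$$

Take a second such triangle, with last arrow $\delta':Z'\to X'[1]$. Maps $x:X\to X'$ and $z:Z\to Z'$ with $x[1]\delta=\delta'z$ extend to a morphism of triangles. Naturality in (S2) then gives
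$$(cx)[1]\circ\partial(\delta)=\partial(\delta')\circ cz.\tag{6}$$
Taking $x$ and $z$ to be identities shows that $\partial(\delta)$ depends only on $\delta$.

For $h:C\to A[1]$ in $\mathcal T$, put $D(h)=\partial(\delta)$, where $\delta:\tilde C\to\tilde A[1]$ is the unique lift of $h$. By (6), for $g:C'\to C$ and $f:A\to A'$ we have
$$D(hg)=D(h)\circ Wg,\qquad D(f[1]h)=(Wf)[1]\circ D(h).$$
Define
$$\theta_A=D(\mathrm{id}_{A[1]}):W(A[1])\to(WA)[1].$$
The first identity gives $D(h)=\theta_A\circ Wh$. The second then shows that $\theta$ is natural.

Let $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A[1]$ be a triangle. Lift it to $\tilde A\to Y\to\tilde C\to\tilde A[1]$. By Lemmas 2 and 3, the isomorphism $\omega Y\cong B$ induces an isomorphism $cY\cong WB$. It identifies the triangle given by (S2) with
$$WA\xrightarrow{Wf}WB\xrightarrow{Wg}WC\xrightarrow{\theta_A\circ Wh}(WA)[1].$$
So the latter is a triangle. Applied to $A\to0\to A[1]\xrightarrow{\mathrm{id}}A[1]$, this shows that $\theta_A$ is invertible. Thus $(W,\theta)$ is exact. ∎

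## 5. Comparison with the weak weight complex functor

This section does not involve $\mathcal F$.

### The definition of $WC$

We recall Bondarko's construction [B1, §3] in the form used in [S, §5], including the short check that it is well defined.

A *tower* $t$ for $A\in\mathcal T$ consists of morphisms $k^n:A\to A_{\le n}$ and triangles
$$A_n\xrightarrow{\ a\ }A_{\le n}\xrightarrow{\ l\ }A_{\le n-1}\xrightarrow{\ b\ }A_n[1]\qquad(n\in\mathbb Z)$$
such that
$$A_{\le n}\in\mathcal T^{\le n},\qquad \operatorname{cone}(k^n)\in\mathcal T^{\ge n},\qquad A_n\in\mathcal T^{=n},\qquad lk^n=k^{n-1}.$$
Towers exist: weight decompositions give the $k^n$, orthogonality gives $l$, and the octahedral axiom and (W) give $A_n\in\mathcal T^{=n}$. The *complex* $|t|$ of the tower has terms $A_n[n]$ and differentials $(ba)[n]$.

Let $f:A\to B$ be a morphism, and let $t,u$ be towers for $A,B$. By orthogonality, the map
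$$\operatorname{Hom}(A_{\le m},B_{\le n})\to\operatorname{Hom}(A,B_{\le n})$$
is surjective for $m=n$ and injective for $m=n+1$. Hence $f$ extends to maps $f_{\le n}$ commuting with $k$ and $l$, and then to maps $f_n$ commuting with $a$ and $b$. These give a chain map $(f_n[n]):|t|\to|u|$.

Its class $\langle f\rangle_{t,u}$ in $K_{\rm weak}(\mathcal H)$ is independent of the extension. To see this, take $f=0$. Any map from an object of $\mathcal T^{=m}$ to $B_{\le m}$ factors through $a$. By the injectivity above, $f_{\le n}l=0$, so $f_{\le n}=ayb$ for some $y:A_{n+1}[1]\to B_n$. Then $a(f_n-yba)=0$, so $(f_n-yba)[1]=bax$ for some $x:A_n[1]\to B_{n-1}$. Thus the chain map has the form $dx+yd$. It follows that the classes $\langle f\rangle_{t,u}$ respect composition and identities.

The functor $WC$ is defined by choosing a tower $t_A$ for each $A$ and putting $WC(A)=|t_A|$ and $WC(f)=\langle f\rangle_{t_A,t_B}$.

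The *shifted tower* $t[1]$ for $A[1]$ has objects $A_{\le n+1}[1]$ and $A_{n+1}[1]$ in position $n$, and maps $k[1],a[1],l[1],-b[1]$. Then $|t[1]|=|t|[1]$. The translation isomorphism of $WC$ is
$$\varphi_A=\langle\mathrm{id}\rangle_{t_A[1],\,t_{A[1]}}:WC(A)[1]\to WC(A[1]).$$
Remark 6 discusses its sign.

### The comparison

Let $S$ negate the differentials of a complex and leave chain maps unchanged. It commutes with $[1]$. By the formula for $\partial$ in (S2), it is an exact functor $K^b(\mathcal H)\to K^b(\mathcal H)^{\rm anti}$.

**Proposition 5.** *Let $(W,\theta):\mathcal T\to K^b(\mathcal H)$ be any exact functor that restricts to the inclusion on $\mathcal H$. Then $(SW,S\theta)$ is a strong weight complex functor.*

This is Bondarko's functoriality of $WC$ under weight-exact functors [B2, Proposition 1.3.4(12)], applied to $W$; compare [So, Remark 3.6]. We give the proof, including the compatibility with translation.

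*Proof.* The retracts of complexes concentrated in degrees $\le0$, respectively $\ge0$, form a weight structure on $K^b(\mathcal H)$. Its heart contains $\mathcal H$ as a full subcategory. The stupid truncations of a complex $M$ form a tower $\mathrm{st}(M)$, in which $b=-d$ by (S2). Hence
$$|\mathrm{st}(M)|=SM,\qquad \langle g\rangle_{\mathrm{st}(M),\mathrm{st}(N)}=Sg,\qquad \mathrm{st}(M[1])=\mathrm{st}(M)[1].$$

By boundedness and (W), $W$ preserves upper and lower weight bounds. So it carries a tower $t$ for $A$ to a tower $Wt$ for $WA$, with maps $Wk$, $Wa$, $Wl$ and $\theta\circ Wb$.

Let $\theta^{(n)}_A:W(A[n])\to(WA)[n]$ be the iterates of $\theta$. They are determined for all $n\in\mathbb Z$ by $\theta^{(0)}=\mathrm{id}$ and
$$\theta^{(n+1)}_A=\theta_A[n]\circ\theta^{(n)}_{A[1]}.\tag{7}$$
By (7) and naturality, the maps $\theta^{(n)}:A_n[n]=W(A_n[n])\to(WA_n)[n]$ form an isomorphism of complexes $\gamma_t:|t|\to|Wt|$, natural for maps of towers. Define an isomorphism in $K_{\rm weak}(\mathcal H)$ by
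$$\eta_t=\langle\mathrm{id}\rangle_{Wt,\,\mathrm{st}(WA)}\circ\gamma_t:\ |t|\to SWA.$$
For $f:A\to B$ and towers $t,u$, we have
$$\eta_u\circ\langle f\rangle_{t,u}=\langle Wf\rangle_{Wt,\,\mathrm{st}(WB)}\circ\gamma_t=SWf\circ\eta_t.$$
So the $\eta_{t_A}$ form a natural isomorphism from $WC$ to the projection of $SW$. The same identity gives $\eta_{t_{A[1]}}\circ\varphi_A=\eta_{t_A[1]}$.

Finally, $\theta$ gives a map of towers $W(t[1])\to(Wt)[1]$ extending $\theta_A$. By (7), its chain map composed with $\gamma_{t[1]}$ is $\gamma_t[1]$. Therefore
$$S\theta_A\circ\eta_{t[1]}=\langle\theta_A\rangle_{W(t[1]),\,\mathrm{st}(WA)[1]}\circ\gamma_{t[1]}=\langle\mathrm{id}\rangle_{(Wt)[1],\,\mathrm{st}(WA)[1]}\circ\gamma_t[1]=\eta_t[1].$$
Hence $S\theta_A\circ\eta_{t_{A[1]}}\circ\varphi_A=\eta_{t_A}[1]$. This is the compatibility with translation. ∎

Propositions 4 and 5 prove **Theorem A**.

**Remark 6 (a sign).** The shifted tower displayed in the proof of [S, Theorem 5.2] has $-k[1]$ in place of $k[1]$, which replaces $\varphi$ by $-\varphi$. We have used the sign for which the basic example $(S,\mathrm{id})$ of [S, Proposition 5.9] is a strong weight complex functor.

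The other sign is covered too. By the same proof, $(SW,-S\theta):\mathcal T\to K^b(\mathcal H)$ is an exact lift of $(WC,-\varphi)$, so only the superscript "anti" disappears.

The sign and the target must be matched in this way. The triangle $\mathbb Z\xrightarrow{3}\mathbb Z\to M\to\mathbb Z[1]$ of complexes of free abelian groups is not isomorphic, even in $K_{\rm weak}$, to the sequence obtained by negating its last arrow. An isomorphism would act on $M$ by an integer congruent to both $1$ and $-1$ modulo $3$.

## 6. Proof of Theorem B

As in [BS] and [S], the argument is an Eilenberg swindle. This version needs only two cones, and no triangulated structure on the idempotent completion.

Let $\mathcal K$ be the homotopy category of bounded above complexes over $\mathcal A$, and let $\widehat{\mathcal K}$ be its idempotent completion as an additive category. Let $X$ be concentrated in degrees $\le n$, and let $e$ be an idempotent of $X$ in $\mathcal K$, with image $E\in\widehat{\mathcal K}$. Put $C=\operatorname{cone}(1-e)$. The long exact sequence of this cone gives exact sequences
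$$0\to\operatorname{Hom}(Z,E)\to\operatorname{Hom}(Z,C)\to\operatorname{Hom}(Z,E[1])\to0$$
for $Z\in\mathcal K$, and hence for $Z\in\widehat{\mathcal K}$. Taking $Z=E[1]$ gives a splitting, so $C\cong E\oplus E[1]$. The degreewise finite sum $RM=\bigoplus_{j\ge0}M[2j]$ defines an additive endofunctor of $\mathcal K$. It commutes with $[1]$ and satisfies $R\cong\mathrm{id}\oplus[2]R$, and all of this extends to $\widehat{\mathcal K}$. For $Y=RC$ we get
$$Y\cong RE\oplus RE[1]\cong E\oplus RE[2]\oplus RE[1]\cong E\oplus Y[1].$$
Thus $E$ is the cokernel of a split monomorphism $Y[1]\to Y$ in $\mathcal K$, so it is isomorphic to the cone of that map. Like $C$ and $Y$, this cone is concentrated in degrees $\le n$.

Hence $K(\mathcal A)^{\le n}$ is idempotent complete. Replacing $\mathcal A$ by $\mathcal A^{\rm op}$ gives the statement for $K(\mathcal A)^{\ge n}$. The statements for the unions follow at once. The statement for their intersection follows because splittings are unique up to isomorphism. ∎
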